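# Limit shapes of bubbles by a change of basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharuk proved that the bubbles of a monotone family of analytic circle diffeomorphisms have limit shapes near rational points, and so are asymptotically self-similar. We give a short, self-contained proof. The complex rotation number is read off from an action of $\mathbb Z^2$, so renormalization becomes a change of basis and all rational points are treated at once. The estimates come from Denjoy's distortion argument and one application of the Cauchy–Schwarz inequality. The non-degeneracy assumptions on the parabolic cycle and on its unfolding are not needed.

## 1. Results

A *lift* is an increasing analytic diffeomorphism $G$ of $\mathbb R$ commuting with $T(x)=x+1$. Its rotation number is $\rho(G)$. Fractions are in lowest terms, with positive denominator. A lift is *hyperbolic* if $\rho(G)=p/q$ and no fixed point of $P=G^q-p$ has multiplier $1$.

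The *complex rotation number* $\tau(G)$ is the boundary value of a modulus introduced by Arnold [A, §27]. By [G12, BG], it equals $\rho(G)$ if $G$ is not hyperbolic. Otherwise it is the modulus of an explicit marked torus, recalled in §3. We take this description as the definition. The *$a$-bubble* of a family $(G_t)$ is
$$\mathcal B_a(G_t)=\{\tau(G_t):\rho(G_t)=a\}.$$

**Setting.** Let $F_\varepsilon$, $0\le\varepsilon\le\varepsilon_*$, be lifts that depend continuously on $\varepsilon$ in the $C^2$ topology, with $F_\varepsilon(x)$ strictly increasing in $\varepsilon$. Let $\rho(F_0)=k/l$, choose integers with $kr+ls=1$, and put
$$U_\varepsilon=F_\varepsilon^{\,l}-k,\qquad V_\varepsilon=F_\varepsilon^{-r}-s,\qquad R(z)=\frac{rz+s}{k-lz}.$$
Write $U=U_0$ and $V=V_0$. Assume that $U\ge\mathrm{id}$, and that the orbit of $0$ is the only periodic orbit of $F_0$ on $\mathbb R/\mathbb Z$.

Let $b_-<0<b_+$ be consecutive fixed points of $U$. The Fatou coordinates of $U$ at $0$ [M, §10] are increasing analytic diffeomorphisms
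$$\Psi^-:(b_-,0)\to\mathbb R,\qquad \Psi^+:(0,b_+)\to\mathbb R,\qquad \Psi^\pm\circ U=\Psi^\pm+1 .$$
Their inverses extend univalently to a right and a left half-plane, respectively.

The map $U$ has $l$ fixed points per unit length, and $V$ permutes them with $\rho(V)=-1/l$. Hence $V$ maps $(0,b_+)$ onto $(b_-,0)$. The *transition map* is the lift
$$K=\Psi^-\circ V\circ(\Psi^+)^{-1}.$$
For $k/l=0$, take $r=0$ and $s=1$. Then $R(z)=-1/z$ and $V=T^{-1}$.

Call a lift $G$ with $\rho(G)=p/q$ *exceptional* if $P=G^q-p$ has isolated fixed points $\xi_+,\xi_-$ such that $P\ge \mathrm{id}$ near $\xi_+$ and $P\le\mathrm{id}$ near $\xi_-$. These points lie on different parabolic cycles. So **a lift with at most one parabolic cycle is not exceptional.**

**Theorem.** For $p/q\in\mathbb Q$, let $a_n=R^{-1}(p/q-n)$, and put
$$\mathcal C_n=R\big(\mathcal B_{a_n}(F_\varepsilon)\big)+n,\qquad \mathcal C=\mathcal B_{p/q}(K+c).$$

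1. Every point of $\mathcal C$ is a limit of points $z_n\in\mathcal C_n$ as $n\to\infty$.
2. If no $K+c$ with rotation number $p/q$ is exceptional, then the curves $\mathcal C_n$, suitably parametrized, converge uniformly to $\mathcal C$.
3. If no $K+c$ is exceptional, this convergence is also uniform in $p/q\in[0,1]$.

In cases 2 and 3, the curves $R(\mathcal B_{a_n})$ and $R(\mathcal B_{a_{n+1}})+1$ become uniformly close. This is the self-similarity of bubbles.

### Previous work and what is new

The theorem is due to Goncharuk [G19], where it appears as the theorems "Limit shapes of bubbles" and "Self-similarity of bubbles", at $0$ and at $k/l$. She assumes in addition that the family is analytic in $\varepsilon$, that $U''(0)\ne0$, and that $\partial_\varepsilon U_\varepsilon(0)>0$. She has "at most one parabolic cycle" in place of "not exceptional". The later paper [GG] quotes her theorem, and I know of no other proof.

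We keep her plan: renormalize, identify the limit with $K+c$, and use continuity of $\tau$. What is new, apart from the weaker hypotheses, is that the plan can be carried out with much less machinery.

| Ingredient of [G19] | Replacement |
|---|---|
| First-return maps, continued fractions, and a construction of the renormalized torus | A change of basis in $\mathbb Z^2$ (Lemma 2) |
| Two bubble-size bounds and a twist estimate quoted from [BG], and a separate gluing lemma | One inequality and Denjoy's argument (Lemmas 1 and 3) |
| Lavaurs' theorem and perturbed Fatou coordinates, both quoted | A real distortion argument (Lemma 6) |
| A phase function with jumps | An explicit continuous parameter (§5) |

No lemma of [G19] and no estimate of [BG] is assumed. We use only textbook facts: Poincaré's theory of rotation numbers, the existence of Koenigs and Fatou coordinates, Koebe's distortion theorem, and the uniformization of tori.

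Several ideas have earlier sources. The strip model and its comparison with a torus glued by translations are from [BG, §7]. Lemma 1 is a form of Grötzsch's inequality. The role of the signs of the twists in Proposition 4 was seen in [BG, G19]. Renormalization as a change of basis in a $\mathbb Z^2$-action is standard in other settings, for example [AK]. Real-variable treatments of the passage through a saddle-node go back to [NPT, ALY]; see also [Y].

## 2. Tori glued from strips

A *chain* of period $N$ is an $N$-periodic sequence $(h_j,\psi_j)_{j\in\mathbb Z}$, where $h_j>0$ and each $\psi_j$ is a lift. Take strips $S_j=\{0\le\operatorname{Im}w\le h_j\}$, and glue $x+ih_j\in S_j$ to $\psi_j(x)\in S_{j+1}$.

The result is a simply connected Riemann surface $S$. Its quotient by $w\mapsto w+1$ and by the shift $S_j\to S_{j+N}$ is a torus. So there is a conformal isomorphism $H:S\to\mathbb C$ that turns these two maps into translations by $1$ and by some $\sigma$ with $\operatorname{Im}\sigma>0$. Put
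$$\zeta=\sum_{j=1}^N\big(ih_j-\psi_j(0)\big).$$
If all $\psi_j$ are translations, then $H(w)=w+\text{const}$ on each strip, and $\sigma=\zeta$.

Note that every lift satisfies
$$|\psi(x)-x-\psi(0)|\le1. \tag{1}$$

**Lemma 1.**

(a) For fixed $N$, the number $\sigma$ depends continuously on the $h_j$ and on the $\psi_j$ in the $C^1$ topology.

(b) If $h_j\ge\pi/D$ and $|\log\psi_j'|\le4D$ for all $j$, then $|\zeta|\le C|\sigma|$, where $C$ depends only on $D$.

*Proof.* Take a second chain $(\tilde h_j,\tilde\psi_j)$ of period $N$, and let $\theta_j=\tilde\psi_j^{-1}\circ\psi_j$. The maps
$$x+ith_j\longmapsto(1-t)x+t\theta_j(x)+it\tilde h_j,\qquad 0\le t\le1,$$
respect the gluings. They define a piecewise smooth homeomorphism $\Theta:S\to\tilde S$, with differential
$$\begin{pmatrix}d_1&d_2\\0&d_3\end{pmatrix},\qquad d_1=1-t+t\theta_j'(x),\quad d_2=\frac{\theta_j(x)-x}{h_j},\quad d_3=\frac{\tilde h_j}{h_j}.$$
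Thus $4|\bar\partial\Theta|^2\le\eta\operatorname{Jac}\Theta$, where
$$\eta=\sup\frac{(d_1-d_3)^2+d_2^2}{d_1d_3}.$$
By conformal invariance, the same inequality holds for $\phi=\tilde H\circ\Theta\circ H^{-1}$.

The function $\phi(z)-z-(\tilde\sigma-\sigma)\operatorname{Im}z/\operatorname{Im}\sigma$ has periods $1$ and $\sigma$. So the integral of $2\bar\partial\phi$ over a period parallelogram is $i(\tilde\sigma-\sigma)$. By Cauchy–Schwarz,
$$|\tilde\sigma-\sigma|^2\le\operatorname{Im}\sigma\iint4|\bar\partial\phi|^2\le\eta\,\operatorname{Im}\sigma\,\operatorname{Im}\tilde\sigma\le\eta\,|\sigma|\,|\tilde\sigma|. \tag{2}$$

If the second chain tends to the first, then $\eta\to0$. This gives (a).

For (b), take $\tilde h_j=h_j$ and $\tilde\psi_j(x)=x+\psi_j(0)$. Then $\tilde\sigma=\zeta$, and by (1) the number $\eta$ is bounded in terms of $D$. Now (2) gives $|\zeta|\le(2+\eta)|\sigma|$. ∎

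## 3. The complex rotation number of a commuting pair

A *pair* $(A,B)$ consists of two commuting increasing analytic diffeomorphisms of an open interval, with $A>\mathrm{id}$. Since $A$ is topologically conjugate to $T$, Poincaré's theory gives a unique number $\rho=\rho(A,B)$ such that, for all integers $i,j$,
$$A^iB^j>\mathrm{id}\iff i+j\rho>0. \tag{3}$$
In particular, $A^iB^j$ has a fixed point exactly when $i+j\rho=0$.

If $\rho=p/q$, put $P=B^qA^{-p}$. Define *hyperbolic* and *exceptional* pairs in terms of $P$, as in §1. For a pair that is not hyperbolic, put $\tau(A,B)=\rho(A,B)$.

### The surface of a hyperbolic pair

Number the fixed points of $P$ from right to left, $\dots>\alpha_0>\alpha_1>\cdots$, and let $\lambda_j=P'(\alpha_j)$. The intervals $(\alpha_{j+1},\alpha_j)$ are the *gaps*.

Both $A$ and $B$ shift the indices. Define $N\ge1$ by $A^{-1}\alpha_j=\alpha_{j+N}$. Since $B^q$ and $A^p$ shift the indices equally, $q$ divides $N$.

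Let $\kappa_j:(\alpha_{j+1},\alpha_{j-1})\to\mathbb R$ be the increasing Koenigs coordinate, so that $\kappa_j\circ P=\lambda_j\kappa_j$. Normalize by $\kappa_j'(\alpha_j)=1$ for $1\le j\le N$, and by $\kappa_{j+N}=\kappa_j\circ A$. If $\alpha_j$ is attracting, then
$$\kappa_j'(x)=\kappa_j'(\alpha_j)\prod_{m\ge0}\frac{P'(P^mx)}{\lambda_j}. \tag{4}$$
If it is repelling, the same formula holds with $P^{-1}$ and $\lambda_j^{-1}$.

For each $j$, take a closed half-plane with $0$ removed: the upper one if $\lambda_j>1$, and the lower one if $\lambda_j<1$. Glue consecutive half-planes by $\kappa_j(x)\sim\kappa_{j+1}(x)$ for $x\in(\alpha_{j+1},\alpha_j)$. The resulting surface $S$ **depends only on $P$**. The maps $A$ and $B$ commute with $P$, so they are linear in Koenigs coordinates and act conformally on $S$.

The coordinate $w=\log z/\log\lambda_j$ identifies $S$ with the surface of the chain
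$$h_j=\frac{\pi}{|\log\lambda_j|},\qquad \psi_j=u_{j+1}\circ u_j^{-1},\qquad\text{where } u_j=\frac{\log|\kappa_j|}{\log\lambda_j}.$$
In the formula for $\psi_j$, both functions are restricted to $(\alpha_{j+1},\alpha_j)$. Note that $u_j\circ P=u_j+1$.

Under $H$, the maps $P$ and $A$ become translations by $1$ and $-\sigma$. The map $B$ becomes an automorphism of $\mathbb C$ commuting with them, hence also a translation. Define $\tau(A,B)$ as the translation vector of $B$ divided by that of $A$. Since $P=B^qA^{-p}$,
$$\tau(A,B)=\frac pq-\frac1{q\sigma}. \tag{5}$$
The construction is invariant under increasing analytic conjugacy.

For a lift $G$ we have $\tau(T,G)=\tau(G)$. Indeed, the torus of [BG, §5] and [G19, §3] is built from a $T$-invariant curve $\gamma$ with one arc in each Koenigs chart. The curve passes above the repelling points and below the attracting ones, and the band between $\gamma$ and $G(\gamma)$ is glued by $T$ and $G$. The Koenigs charts identify this band with a fundamental domain of $G$ in $S$. This description of the torus is also given in [BG, §7] and [G18, §5.2].

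### Change of basis

**Lemma 2.** Let $A'=A^iB^j>\mathrm{id}$ and $B'=A^{i'}B^{j'}$, with $ij'-i'j=1$. Then
$$\tau(A',B')=\frac{i'+j'\tau(A,B)}{i+j\,\tau(A,B)},$$
and the same formula holds for $\rho$.

*Proof.* The formula for $\rho$ follows from (3).

Suppose $\rho=p/q$. By (3), the exponent vector $v=(-p,q)$ of $P$ is the unique primitive vector such that $\det(e,v)>0$ exactly when $e\in\mathbb Z^2$ acts by a map $>\mathrm{id}$. This description is $SL_2(\mathbb Z)$-invariant, so the two pairs have the same $P$.

Hence either neither pair is hyperbolic, and then $\tau=\rho$ for both, or both are hyperbolic with the same surface $S$. In the second case the formula holds because translation vectors add. ∎

Call a pair *$D$-bounded* if it is obtained by such a change of basis from a pair $(T,G)$ with $\int_0^1|G''/G'|\le D$. Put
$$\operatorname{dis}(g,J)=\sup_{x,y\in J}\log\frac{g'(x)}{g'(y)}.$$
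This distortion is subadditive under composition, unchanged by inversion, and at most $\int_J|g''/g'|$.

**Lemma 3.** A $D$-bounded hyperbolic pair with $\rho=p/q$ satisfies $h_j\ge\pi/D$ and
$$|\tau-\rho|\le\frac{C}{q|\zeta|}\le\frac{C'}{q^2},$$
where $C$ and $C'$ depend only on $D$.

*Proof.* We check the hypotheses of Lemma 1(b). They do not depend on the basis, so we work with $(T,G)$ and write $P=G^{q_*}-p_*$.

The group generated by $T$ and $G$ permutes the gaps, and only powers of $P$ preserve a gap $E$. So $E,GE,\dots,G^{q_*-1}E$ are disjoint modulo $1$, and $\operatorname{dis}(P,E)\le D$. Since $P'=1$ somewhere in $E$, we get $|\log\lambda_j|\le D$, that is, $h_j\ge\pi/D$.

Let $J\subset(\alpha_{j+1},\alpha_j)$ have endpoints $x$ and $Px$. All the intervals $G^mJ$ have disjoint interiors modulo $1$, so $\operatorname{dis}(P^m,J)\le D$ for every $m\in\mathbb Z$. By (4), $\operatorname{dis}(\kappa_j,J)\le D$.

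Now $u_j'=\kappa_j'/(\kappa_j\log\lambda_j)$, and $\log|\kappa_j|$ varies by $|\log\lambda_j|\le D$ on $J$. So $\operatorname{dis}(u_j,J)\le2D$, and likewise for $u_{j+1}$. The periodic function $\psi_j'$ takes the value $1$, so $|\log\psi_j'|\le4D$.

The first inequality now follows from (5) and Lemma 1(b). The second follows from $|\zeta|\ge N\pi/D\ge q\pi/D$. ∎

## 4. Continuity

Let $g_n$ be increasing analytic diffeomorphisms of $\mathbb R$, and let $g$ be an increasing diffeomorphism of an open interval $X$ onto its image. We say that $g_n\to g$ *on $X$* if, on each compact subset of $X$, the $g_n$ converge to $g$ in $C^1$ and the $g_n''$ are uniformly bounded. This convergence is preserved by composition and inversion.

**Proposition 4.** Let $D$-bounded pairs $(A_n,B_n)$ converge on $X$ to a pair $(A,B)$ acting on $X$. Write $\rho_n,\tau_n$ and $\rho,\tau$ for their invariants. If $\rho=p/q$, put $P_n=B_n^qA_n^{-p}$.

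(a) We have $\rho_n\to\rho$. If $(A,B)$ is hyperbolic, then $\rho_n=\rho$ for large $n$, and $\tau_n\to\tau$.

(b) If $\tau_n\not\to\tau$, then $(A,B)$ is exceptional. Moreover, $\xi_\pm$ can be chosen so that, for infinitely many $n$, both $P_n(\xi_+)>\xi_+$ and $P_n(\xi_-)<\xi_-$.

*Proof.* Fix $y\in X$. If $i+j\rho>0$, then $A_n^iB_n^j(y)>y$ for large $n$, so $i+j\rho_n\ge0$. Hence $\rho_n\to\rho$.

A superscript $n$ will mark the data of the $n$-th pair. We use the following observation twice.

> $(*)$ If fixed points of $P_n$ converge to a hyperbolic fixed point $\alpha$ of $P$, then their normalized Koenigs coordinates converge in $C^1$ on compact subsets of the basin of $\alpha$ (under $P$ or $P^{-1}$).

Indeed, each factor in (4) converges, and the $m$-th factor is $1+O(\mu^m)$ with $\mu<1$, uniformly for large $n$.

Consequently, if $\alpha_j^n$ and $\alpha_{j+1}^n$ converge to consecutive fixed points of $P$, both hyperbolic, then $\psi_j^n$ converges in $C^1$ to the corresponding gluing map of $P$.

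**(a)** Suppose $(A,B)$ is hyperbolic. Take a compact fundamental interval of $A$ whose endpoints are not fixed by $P$. Near it, for large $n$, the map $P_n$ has one hyperbolic fixed point near each fixed point of $P$, and no others. So the $n$-th pair is hyperbolic, with the same $\rho$ and $N$. Its chain converges by $(*)$. Lemma 1(a) and (5) give $\tau_n\to\tau$.

**(b)** By (a), the limit pair is not hyperbolic, so $\tau=\rho$. Pass to a subsequence on which $|\tau_n-\rho_n|$ is bounded away from $0$. These pairs are hyperbolic, and by Lemma 3 **the sequence $\zeta_n$ is bounded**. We look at its imaginary and real parts in turn.

*The imaginary part.* We have $\operatorname{Im}\zeta_n=\sum_{j=1}^{N_n}h_j^n$ with $h_j^n\ge\pi/D$. So the $N_n$ are bounded, and the multipliers stay away from $1$. The denominator of $\rho_n$ divides $N_n$. Passing to a subsequence, we may therefore assume that $N_n=N$ and $\rho_n=\rho=p/q$.

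Label the fixed points so that $\alpha_1^n,\dots,\alpha_N^n\in(A_n^{-1}y,y]$. We may also assume that $\alpha^n_j\to\alpha_j$ for every $j$, and that the sign $s_j$ of $P_n-\mathrm{id}$ on $(\alpha^n_{j+1},\alpha^n_j)$ does not depend on $n$.

The $\alpha_j$ are hyperbolic fixed points of $P$. They are distinct, because $P_n'=1$ somewhere in each gap. Since $\alpha_{j+N}=A^{-1}\alpha_j$, the closures of the intervals $E_j=(\alpha_{j+1},\alpha_j)$ cover $X$. On $E_j$ we have $s_j(P-\mathrm{id})\ge0$. The limit pair is not hyperbolic, so at least one of $E_1,\dots,E_N$ contains a fixed point of $P$.

*The real part.* If $E_j$ contains no fixed point of $P$, then $\psi_j^n(0)$ converges, by $(*)$.

Suppose $E_j$ contains a fixed point $\xi$. Choose $x'<\xi<x$ in $E_j$, with $x'$ in the basin of $\alpha_{j+1}$ and $x$ in the basin of $\alpha_j$. By $(*)$, the numbers $u_{j+1}^n(x')$ and $u_j^n(x)$ are bounded. So (1), applied at $u_j^n(x)$, gives
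$$\psi_j^n(0)=u_{j+1}^n(x)-u_{j+1}^n(x')+O(1).$$
For every $m$ we have $P^{s_jm}(x')<\xi$, so $P_n^{s_jm}(x')<x$ for large $n$. The function $s_ju^n_{j+1}$ increases on the gap, and it gains $m$ between $x'$ and $P_n^{s_jm}(x')$. Therefore
$$s_j\,\psi_j^n(0)\to+\infty .$$

But $\operatorname{Re}\zeta_n=-\sum_{j=1}^N\psi_j^n(0)$ is bounded. So both signs $s_j$ occur among the intervals $E_j$ that contain a fixed point of $P$. This gives $\xi_+$ and $\xi_-$. They are isolated fixed points, because $P$ is analytic and is not the identity. ∎

**Corollary 5.** If the lifts $G_t$ are monotone in $t$ and continuous in $t$ in the $C^2$ topology, then $\tau(G_t)$ is continuous. In particular, bubbles are continuous curves.

*Proof.* Let $t_n\to t$, and apply Proposition 4 to $(T,G_{t_n})$. For each $n$, either $P_n\ge P$ everywhere or $P_n\le P$ everywhere. So the conclusion of (b) is impossible. ∎

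## 5. Passing the parabolic point

Return to the setting of §1, and let $x_0=(\Psi^-)^{-1}(0)$. The function $\varepsilon\mapsto U_\varepsilon^n(x_0)$ is continuous, strictly increasing, and negative at $\varepsilon=0$. For each fixed $\varepsilon>0$ it tends to $+\infty$ with $n$, because $U_\varepsilon>\mathrm{id}$. So, for large $n$, the equation
$$U^n_{\varepsilon_n(c)}(x_0)=(\Psi^+)^{-1}(c)$$
defines a continuous, strictly increasing function $\varepsilon_n:\mathbb R\to(0,\varepsilon_*)$. Moreover, $\varepsilon_n\to0$ uniformly.

**Lemma 6.** Let $c_n\to c$ and $A_n=U_{\varepsilon_n(c_n)}$. Then
$$A_n^n\to(\Psi^+)^{-1}\circ(\Psi^-+c)\quad\text{on }(b_-,0).$$

*Proof.* Let $M$ be a bound for all $|U_\varepsilon''/U_\varepsilon'|$. For $J=[x,A_nx]$, the intervals $J,A_nJ,\dots$ are adjacent. Hence
$$\operatorname{dis}(A_n^m,J)\le M\,(A_n^mx-x),\qquad m\ge0. \tag{6}$$

*Compactness.* Put $L_n=A_n^n$ and $y_0=(\Psi^+)^{-1}(c)$, so that $L_nx_0\to y_0$. Let $x$ range over a compact subset of $(b_-,0)$. This subset lies in $[A_n^{-j}x_0,A_n^jx_0]$ for some fixed $j$. So $L_nx$ lies between $A_n^{-j}L_nx_0$ and $A_n^{j}L_nx_0$, and hence in a fixed compact subset of $(0,b_+)$ for large $n$.

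It follows that $|J|$ and $|L_nJ|$ are bounded away from $0$ and $\infty$. Also $\sum_{m<n}|A_n^mJ|=L_nx-x\le2$. By (6), for $m\le n$ the derivative $(A_n^m)'(x)$ is within a factor $e^{2M}$ of $|A_n^mJ|/|J|$. Thus $\log L_n'(x)$ is bounded, and
$$\left|\frac{L_n''(x)}{L_n'(x)}\right|\le M\sum_{m<n}(A_n^m)'(x)\le\frac{2Me^{2M}}{|J|}.$$
By Arzelà–Ascoli, it remains to identify an arbitrary subsequential $C^1$ limit $L:(b_-,0)\to(0,b_+)$.

*Identification.* The map $L$ commutes with $U$. So $\theta=\Psi^+\circ L\circ(\Psi^-)^{-1}$ commutes with $T$, and $\theta(0)=c$.

Put $x_m=U^mx_0$ and $y_m=U^{-m}y_0$. Both sequences tend to $0$. The map $U^{-2m}L$ is the limit of $A_n^{n-2m}$, and it sends $[x_m,Ux_m]$ onto $[y_m,Uy_m]$. By (6), its distortion there is at most $M(y_m-x_m)$.

We have $\theta-2m=\Psi^+\circ U^{-2m}L\circ(\Psi^-)^{-1}$. Restricting this to $[m,m+1]$ and using the periodicity of $\theta'$ gives
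$$\operatorname{dis}(\theta,\mathbb R)\le\operatorname{dis}(\Psi^-,[x_m,Ux_m])+M(y_m-x_m)+\operatorname{dis}(\Psi^+,[y_m,Uy_m]).$$
As $m\to\infty$, the middle term tends to $0$. So do the other two, by Koebe's distortion theorem, since the inverse Fatou coordinates are univalent in half-planes. Hence $\theta$ is affine, and $\theta(t)=t+c$. ∎

## 6. Proof of the Theorem

Put
$$\rho_n(c)=R\big(\rho(F_{\varepsilon_n(c)})\big)+n,\qquad \tau_n(c)=R\big(\tau(F_{\varepsilon_n(c)})\big)+n .$$
Let $c_n\to c$ and $\varepsilon=\varepsilon_n(c_n)$. The pair
$$(A_n,B_n)=(U_\varepsilon,\;U_\varepsilon^nV_\varepsilon)$$
is obtained from $(T,F_\varepsilon)$ by a change of basis of determinant $kr+ls=1$. So these pairs are $D$-bounded for a single $D$. By Lemma 2, their invariants are $\rho_n(c_n)$ and $\tau_n(c_n)$.

By Lemma 6, they converge on $(0,b_+)$ to a pair which $\Psi^+$ conjugates to $(T,K+c)$. Proposition 4 therefore gives three facts:

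- **(i)** $\rho_n(c_n)\to\rho(K+c)$.
- **(ii)** If $K+c$ is hyperbolic, then $\rho_n(c_n)=\rho(K+c)$ for large $n$.
- **(iii)** If $K+c$ is not exceptional, then $\tau_n(c_n)\to\tau(K+c)$.

**The parameter intervals.** Let
$$I=\{c:\rho(K+c)=p/q\}=[c_-,c_+],\qquad I_n=\{c:\rho_n(c)=p/q\}.$$
The functions $\rho_n$ are continuous and nondecreasing. Apply (i) at $c_--\delta$ and $c_++\delta$, for any $\delta>0$. For large $n$, it shows that $I_n$ is a nonempty compact interval in the $\delta$-neighbourhood of $I$. By monotonicity, $\varepsilon_n(I_n)$ is then the whole set $\{\varepsilon:\rho(F_\varepsilon)=a_n\}$. Hence $\mathcal C_n=\tau_n(I_n)$.

We claim that the endpoints of $I_n$ converge to those of $I$. This is clear if $I$ is a point. Otherwise, by (ii), it suffices to show that hyperbolic parameters are dense in $I$.

Since $\partial_c(K+c)^q(x)\ge1$, the equation $(K+c)^q(x)=x+p$ defines a periodic analytic function $c(x)$ with range $I$. Differentiating the equation shows that its critical values are exactly the non-hyperbolic parameters in $I$. The function is not constant, so there are finitely many of them. This proves the claim.

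**Part 1.** A point of $\mathcal C$ is either $p/q$, or $\tau(K+c)$ with $c\in I$ and $K+c$ hyperbolic. In the second case, $c\in I_n$ for large $n$ by (ii), and $\tau_n(c)\to\tau(K+c)$ by (iii).

The point $p/q$ belongs to $\mathcal C_n$ for all large $n$. Indeed, hyperbolic cycles persist under perturbation, so the map corresponding to an endpoint of $I_n$ is not hyperbolic. There $\tau_n=\rho_n=p/q$.

**Part 2.** Let $\ell_n:[0,1]\to I_n$ and $\ell:[0,1]\to I$ be the nondecreasing affine parametrizations. If $t_n\to t$, then $\ell_n(t_n)\to\ell(t)$. By (iii) and Corollary 5, both $\tau_n(\ell_n(t_n))$ and $\tau(K+\ell(t_n))$ tend to $\tau(K+\ell(t))$. By compactness of $[0,1]$,
$$\sup_{t\in[0,1]}\big|\tau_n(\ell_n(t))-\tau(K+\ell(t))\big|\to0 .$$

**Part 3.** Apply (i) at two values of $c$ with $\rho(K+c)<0$ and $\rho(K+c)>1$. It shows that, for large $n$, the parametrizations above exist for all $p/q\in[0,1]$ at once. By Lemma 3, both $\mathcal C_n$ and $\mathcal C$ lie within $C'/q^2$ of $p/q$, with $C'$ independent of $n$ and of $p/q$. For any given accuracy, this leaves only finitely many fractions in $[0,1]$, and Part 2 applies to each of them. ∎

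## References

Section numbers for [BG], [G18] and [G19] refer to the arXiv versions.

[A] V. I. Arnold, *Geometrical Methods in the Theory of Ordinary Differential Equations*, Springer, 1983.

[AK] A. Avila, R. Krikorian, Reducibility or nonuniform hyperbolicity for quasiperiodic Schrödinger cocycles, *Ann. of Math.* 164 (2006).

[ALY] V. Afraimovich, W.-S. Liu, T. Young, Conventional multipliers for homoclinic orbits, *Nonlinearity* 9 (1996).

[BG] X. Buff, N. Goncharuk, Complex rotation numbers, *J. Mod. Dyn.* 9 (2015), 169–190; arXiv:1308.3510.

[G12] N. Goncharuk, Rotation numbers and moduli of elliptic curves, *Funct. Anal. Appl.* 46 (2012), 11–25.

[G18] N. Goncharuk, Complex rotation numbers: bubbles and their intersections, *Anal. PDE* 11 (2018), 1787–1801; arXiv:1708.01077.

[G19] N. Goncharuk, Self-similarity of bubbles, *Nonlinearity* 32 (2019), 2496–2521; arXiv:1805.04769.

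[GG] N. Goncharuk, I. Gorbovickis, Renormalization and scaling of bubbles, arXiv:2312.11308.

[M] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[NPT] S. Newhouse, J. Palis, F. Takens, Bifurcations and stability of families of diffeomorphisms, *Publ. Math. IHÉS* 57 (1983), 5–71.

[Y] J.-C. Yoccoz, Centralisateurs et conjugaison différentiable des difféomorphismes du cercle, *Astérisque* 231 (1995).
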